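\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\dz}{\delta_\zeta}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[A short proof for QGSW fronts]{A short proof of global existence for quasi-geostrophic shallow-water fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Yan and Zhang that small localized perturbations of a flat quasi-geostrophic shallow-water (QGSW) front exist for all time. One cubic correction, attached to an arbitrary even Fourier multiplier, yields both the weighted energy estimate and the uniform bound on the Fourier transform. The proof needs no Littlewood--Paley decomposition, no case analysis of resonances and no phase correction.
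\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the quasi-geostrophic shallow-water (QGSW) model, a potential vorticity $q(t,x,y)$ is carried by the planar flow that it generates:
\begin{equation}\label{QGSW}
q_t+\mathbf u\cdot\nabla q=0,\qquad \mathbf u=\nabla^\perp\Psi,\qquad (1-\Delta)\Psi=q.
\end{equation}
Lengths are measured here in units of the deformation radius. The system governs slow motions of a thin rotating layer of fluid \cite{Ped}, and it also models drift waves in a plasma \cite{HM}. Replacing $1-\Delta$ by $(-\Delta)^{\alpha/2}$ gives the Euler equation for $\alpha=2$, the surface quasi-geostrophic (SQG) equation for $\alpha=1$, and the generalized SQG equations for other $\alpha\in(0,2)$. Each of these models has piecewise constant solutions. They are called patches when the jump occurs on closed curves, and fronts when it occurs on unbounded curves.

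\medskip
{\noindent\bf Vortex patch problems.}
Chemin \cite{Che} and Bertozzi and Constantin \cite{BC} showed that the boundary of an Euler patch keeps its regularity for all time. Maga\~na, Mateu and Orobitg \cite{MMO} proved the corresponding result for \eqref{QGSW}.

\medskip
{\noindent\bf Vortex front problems.}
Global results for nearly flat fronts rely on dispersion. They were obtained for the SQG and generalized SQG equations by C\'ordoba, G\'omez-Serrano and Ionescu \cite{CGI} and by Hunter, Shu and Zhang \cite{HSZ1,HSZ2}. Ai and Avadanei \cite{AA1,AA2} later lowered the required regularity. All these equations have a scaling symmetry, which supplies a weighted estimate.

\medskip
{\noindent\bf QGSW front problem.}
Suppose that $q$ is constant on each side of a graph $y=\vp(t,x)$. With a suitable normalization of the jump, the graph evolves by
\begin{equation}\label{contour}
\vp_t(t,x)=\frac1\pi\int_\R\big(\vp_x(t,x)-\vp_x(t,x+\zeta)\big)K_0\Big(\sqrt{\zeta^2+(\vp(t,x)-\vp(t,x+\zeta))^2}\Big)\diff\zeta ,
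\end{equation}
where $K_0$ denotes the Macdonald (modified Bessel) function of order zero. Yan and Zhang \cite{YZ} derived this equation and proved that small, smooth, localized data give global solutions. We reprove their theorem, with somewhat weaker hypotheses and stronger bounds, as Theorem \ref{main}.

The dispersion relation $p(\xi)=-\xi(1+\xi^2)^{-1/2}$ is not homogeneous, and it has an inflection point at the origin. The proof in \cite{YZ}, which is the only earlier one we know, uses the method of space-time resonances \cite{GMS}. The nonlinearity is expanded in an infinite multilinear series, and its cubic part is split by dyadic size, by sign and by distance to the resonances. This analysis is carried out once for the weighted energy, and again for a weighted $L^\infty$ norm of $\hat\vp$ (the $Z$-norm), where a logarithmic phase is also extracted.

We replace both analyses by one construction. Write the equation as $\Pc\vp=0$, where $\Pc$ is a linear operator with coefficients depending on $\vp$. For an even multiplier $a(D)$ we construct a cubic expression $B_a$ such that
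\begin{equation}\label{idea}
\Pc\big(a(D)\vp+B_a\big)\ \text{ is quintic},\qquad
\frac{\mathrm d}{\mathrm dt}\int_\R\big(2a(D)\vp+B_a\big)\vp\diff x\ \text{ is sextic}.
\end{equation}
The construction divides by the cubic resonance function of $p$. This can be done at all frequencies at once, because $p''(\xi)/\xi>0$. The first property in \eqref{idea}, with $a=p'$, gives the weighted energy estimate. The second, with $a$ a narrow bump, shows that local averages of $|\hat\vp|^2$ are almost conserved, and this gives the $Z$-norm estimate. The asymptotic phase of $\hat\vp$, which is not part of the theorem, is never computed. Local existence is also quick, since $\Pc$ is a transport operator plus a bounded operator on $L^2$.

Several ingredients come from earlier work. Corrections of this kind go back to the normal forms of Shatah \cite{Sha} and the modified energies of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Our weighted variable is the analogue of the one used for the mKdV equation by Hayashi and Naumkin \cite{HN} and Harrop-Griffiths \cite{HG}. We write the front equation with difference quotients as in \cite{AA1,AA2}. The norms in the bootstrap are modeled on those of \cite{YZ}, which also observed that the nonlinearity compensates for the weak dispersion at $\xi=0$.

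The closest methods are those of Ifrim and Tataru. In \cite{IT1} they use a cubic correction of the weighted variable in place of a scaling symmetry, and they bound the amplitude by testing with wave packets. In \cite{IT2,IT3} they use frequency-localized masses with quartic corrections. These results assume a strictly convex or concave dispersion relation and a phase-invariant semilinear nonlinearity, so they do not cover \eqref{contour}. What we add is the division across the inflection point, and the use of the corrected mass, instead of an asymptotic equation, to bound $\hat\vp$ pointwise.

Section \ref{sec:pre} collects the standard facts that we use. Section \ref{sec:eq} describes the structure of the equation, and Section \ref{sec:loc} constructs local solutions. In Section \ref{sec:glo} we state the theorem and reduce it to three lemmas, which are proved in Sections \ref{sec:dis}, \ref{sec:we} and \ref{sec:Z}. The appendix contains the division argument.

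\section{Preliminaries}\label{sec:pre}

Functions of $x$ are real-valued, and $(f,g)=\int_\R fg\diff x$. We write $f(x)=\int_\R\hat f(\xi)e^{ix\xi}\diff\xi$, $D=-i\px$, $\jp\xi=(1+|\xi|^2)^{1/2}$ and $\|\cdot\|_r=\|\cdot\|_{L^r}$. Implicit constants may depend on orders of differentiation and on the constant $\kappa$ in Section \ref{sec:eq}.

We use two classical facts. The first is the Gagliardo--Nirenberg product inequality \cite[Chapter 13, \S3]{Tay}:
\begin{equation}\label{GN}
\|\px^{n_1}f\cdots\px^{n_j}f\|_2\lesssim\|f\|_\infty^{j-1}\|\px^{n_1+\dots+n_j}f\|_2 .
\end{equation}
The second is the energy identity for transport equations. It follows by mollifying in $x$ and applying Friedrichs' commutator lemma; see \cite[Section II]{DL}.

\begin{lemma}\label{transport}
Let $b\in L^\infty(0,T;W^{1,\infty})$ and $f\in L^1(0,T;L^2)$. If $w\in L^\infty(0,T;L^2)$ solves $w_t=bw_x+f$ in distributions, then $w\in C([0,T];L^2)$, and $\|w\|_2^2$ is absolutely continuous with derivative $-(b_xw,w)+2(f,w)$.
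\end{lemma}

A symbol $m(\eta)$, $\eta\in\R^3$, defines the trilinear operator
\[
M_m(f_1,f_2,f_3)(x)=\int_{\R^3}m(\eta)\hat f_1(\eta_1)\hat f_2(\eta_2)\hat f_3(\eta_3)e^{ix(\eta_1+\eta_2+\eta_3)}\diff\eta .
\]
A crude bound for it will be enough.

\begin{lemma}[Trilinear estimate]\label{trilinear}
If $|\partial^\alpha m(\eta)|\le\jp\eta^{15}$ for $|\alpha|\le2$, then for $f_1,f_2,f_3\in H^{20}$,
\[
\|M_m(f_1,f_2,f_3)\|_{H^1}\lesssim\|f_1\|_{W^{19,\infty}}\|f_2\|_{W^{19,\infty}}\|f_3\|_{H^{19}} .
\]
\end{lemma}

\begin{proof}
The function $\jp\eta^{-18}m$ is bounded in $H^2(\R^3)$. Hence it equals $\int\Gamma(y)e^{-iy\cdot\eta}\diff y$, where $\|\Gamma\|_1\lesssim\|\jp y^2\Gamma\|_2\lesssim1$. Since $\jp\eta^{18}$ is a polynomial, $M_m(f_1,f_2,f_3)$ is a fixed linear combination of the functions
\[
\int_{\R^3}\Gamma(y)\prod_{j=1}^3\px^{\alpha_j}f_j(x-y_j)\diff y,\qquad|\alpha|\le18 .
\]
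Apply the Minkowski and H\"older inequalities to these functions and their first derivatives.
\end{proof}

\subsection{The Bessel kernel}
Put $k(r)=rK_0'(r)$ for $r>0$. We take the following from \cite[Chapter 10]{OLBC}. Bessel's equation reads $k'=rK_0$. As $r\to0$ we have $K_0=O(|\log r|)$ and $k\to-1$, and as $r\to\infty$ both $K_0$ and $K_0'$ are $O(e^{-r})$. Finally,
\begin{equation}\label{K0hat}
\int_\R K_0(|\zeta|)e^{i\xi\zeta}\diff\zeta=\pi\jp\xi^{-1}.
\end{equation}
By induction, $(r\partial_r)^jk$ is a combination of $k$ and $r^2K_0$ with polynomial coefficients. Therefore
\begin{equation}\label{kbound}
|k'(r)|+|(r\partial_r)^jk(r)|\lesssim e^{-r/2},\qquad r>0,\quad j\ge0 .
\end{equation}

\section{The QGSW front equation}\label{sec:eq}

\subsection{The Cauchy problem}
Fix $\kappa\in\R$ and define
\begin{gather*}
\dz f(x)=\frac{f(x+\zeta)-f(x)}{\zeta}=\int_0^1f_x(x+\theta\zeta)\diff\theta,\qquad
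G(\zeta,z)=\kappa\big[K_0(|\zeta|\jp z)-K_0(|\zeta|)\big],\\
A_\vp w=\int_\R G(\zeta,\dz\vp)\big(w_x(x)-w_x(x+\zeta)\big)\diff\zeta=-\int_\R\zeta\,G(\zeta,\dz\vp)\,\dz w_x\diff\zeta .
\end{gather*}
With $p(\xi)=-\xi/\jp\xi$ and $N(\vp)=A_\vp\vp$, we study
\begin{equation}\label{front}
\vp_t=ip(D)\vp+N(\vp),\qquad\vp(0)=\vp_0 .
\end{equation}
Thus $\Pc\vp=0$, where $\Pc=\partial_t-ip(D)-A_\vp$. The operator $ip(D)$ is real, bounded and skew-adjoint on $L^2$, and
\[
p'(\xi)=-\jp\xi^{-3},\qquad p''(\xi)=3\xi\jp\xi^{-5}.
\]

By \eqref{K0hat}, the linear part of \eqref{contour} is $\vp_x+ip(D)\vp$. So in a moving frame, \eqref{contour} is \eqref{front} with $\kappa=1/\pi$. The Cauchy problem \cite[(4.1)]{YZ} is displayed in two forms, whose linear terms differ by a factor $2\pi$. The first is the case $\kappa=1/\pi$ after rescaling time, and the second is the case $\kappa=2$. Keeping $\kappa$ arbitrary covers both.

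\subsection{Transport structure}
The function $G$ is even in each variable, and
\[
G(\zeta,z)=\kappa\int_0^z\frac{\sigma}{1+\sigma^2}\,k(|\zeta|\jp\sigma)\diff\sigma .
\]
In particular, $G$ is continuous across $\zeta=0$. On functions of $r=|\zeta|\jp z$, the derivative $\partial_z$ acts as $z\jp z^{-2}\,r\partial_r$. Hence \eqref{kbound} gives, for all real $z$,
\begin{equation}\label{G1}
|\partial_z^jG|\lesssim e^{-|\zeta|/2}\quad(j\ge1),\qquad
|\partial_zG|\lesssim|z|e^{-|\zeta|/2},\qquad
|G|+|\partial_\zeta G|\lesssim z^2e^{-|\zeta|/2}.
\end{equation}

\begin{lemma}\label{structure}
Let $\vp,\psi\in H^3$ and $\mu=\|\vp_x\|_{W^{1,\infty}}$.
\begin{enumerate}
\item[(i)] We have $A_\vp=b\px+\Rc$, where $\|b\|_{W^{1,\infty}}\lesssim\mu^2$ and $\Rc$ has an integral kernel of size $O(\mu^2e^{-|x-y|/2})$. This formula defines $A_\vp w$ for $w\in L^2$. For every Lipschitz function $\omega$,
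\[
\|A_\vp w\|_2\lesssim\mu^2\|w\|_{H^1},\qquad|(A_\vp w,w)|\lesssim\mu^2\|w\|_2^2,\qquad\|[\omega,A_\vp]w\|_2\lesssim\mu^2\|\omega'\|_\infty\|w\|_2 .
\]
\item[(ii)] $\|(A_\vp-A_\psi)w\|_2\lesssim\|w_{xx}\|_\infty\|\vp-\psi\|_2$.
\item[(iii)] For every integer $n\ge0$,
\[
\|\px^nN(\vp)-A_\vp\px^n\vp\|_2\lesssim\mu^2(1+\mu)^n\|\vp\|_{H^n},\qquad\|N(\vp)\|_{H^n}\lesssim\mu^2(1+\mu)^n\|\vp\|_{H^{n+1}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\dz\vp$, so that $|z|$, $|z_x|$ and $|\partial_\zeta z|$ are at most $\mu$.

(i) Integration by parts in $\zeta$ gives the decomposition, with
\[
b=\int_\R G(\zeta,z)\diff\zeta,\qquad\Rc w=\int_\R\big(\partial_\zeta G+\partial_zG\,\partial_\zeta z\big)w(x+\zeta)\diff\zeta .
\]
The bounds on $b$ and on the kernel follow from \eqref{G1}. The three inequalities then follow from Young's inequality and the identities $(bw_x,w)=-\frac12(b_xw,w)$ and $[\omega,b\px]=-b\omega'$.

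(ii) Use the second formula for $A_\vp$, together with $|\partial_zG|\lesssim e^{-|\zeta|/2}$ and $\|\zeta\,\dz(\vp-\psi)\|_2\le2\|\vp-\psi\|_2$.

(iii) By approximation we may take $\vp$ smooth. The difference $\px^n\big(G(\zeta,z)z_x\big)-G(\zeta,z)\px^{n}z_x$ is a linear combination of the terms
\[
\partial_z^{j-1}G(\zeta,z)\,\px^{n_1}z_x\cdots\px^{n_j}z_x,\qquad 2\le j\le n+1,\quad n_1+\dots+n_j=n+1-j .
\]
By \eqref{GN} with $f=z_x$ and by \eqref{G1}, each has $L^2$ norm $\lesssim e^{-|\zeta|/2}\mu^2(1+\mu)^n\|z\|_{H^n}$. When $j=2$, one factor $\mu$ comes from $\partial_zG$. Multiply by $|\zeta|$, use $|\zeta|\|z\|_{H^n}\le2\|\vp\|_{H^n}$, and integrate in $\zeta$. This proves the first inequality, and the second follows from it and (i).
\end{proof}

\subsection{The cubic term}
Let $G_2(\zeta)=\frac\kappa2k(|\zeta|)$, and define $A^{(2)}_\vp$ by replacing $G(\zeta,z)$ with $G_2(\zeta)z^2$ in $A_\vp$. Since $G$ is even in $z$, Taylor's formula and \eqref{G1} give $|G-G_2z^2|\lesssim z^4e^{-|\zeta|/2}$. Hence
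\begin{equation}\label{quintic}
\|(A_\vp-A_\vp^{(2)})w\|_2\lesssim\|\vp_x\|_\infty^4\|w_x\|_2 .
\end{equation}
In Fourier variables,
\[
A^{(2)}_\vp w=3M_{\Tb}(\vp_x,\vp_x,w_{xx}),\qquad
\Tb(\eta)=-\frac13\int_\R\zeta\,G_2(\zeta)\prod_{j=1}^3\Big(\int_0^1e^{i\theta\zeta\eta_j}\diff\theta\Big)\diff\zeta .
\]
The symbol $\Tb$ is symmetric and satisfies $\Tb(-\eta)=\overline{\Tb(\eta)}$. It is bounded together with all its derivatives, because $G_2$ is bounded and decays exponentially.

For an odd function $f$, put
\[
\Phi_f(\eta)=f(\eta_1+\eta_2+\eta_3)-f(\eta_1)-f(\eta_2)-f(\eta_3).
\]

\begin{lemma}\label{identities}
Let $a$ be real, even and bounded, and put $\tilde a(\xi)=\xi a(\xi)$. For $\vp\in H^3$,
\begin{align}
[a(D),A_\vp^{(2)}]\vp&=M_{i\Phi_{\tilde a}\Tb}(\vp_x,\vp_x,\vp_x),\label{id1}\\
\big([a(D),A_\vp^{(2)}]\vp,\vp\big)&=4\big(A_\vp^{(2)}\vp,a(D)\vp\big).\label{id2}
\end{align}
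\end{lemma}

\begin{proof}
As a trilinear expression in $\vp_x$, the commutator has symbol $3i\eta_3\big(a(\eta_1+\eta_2+\eta_3)-a(\eta_3)\big)\Tb$. Symmetrizing in $\eta$ gives \eqref{id1}.

The substitution $(x,\zeta)\mapsto(x+\zeta,-\zeta)$ leaves every difference quotient $\dz f(x)$ unchanged. Averaging over it, we get
\[
(A_\vp^{(2)}w,v)=\frac12\iint\zeta^2G_2(\zeta)(\dz\vp)^2\,(\dz w)_x\,\dz v\diff x\diff\zeta .
\]
Take $v=\vp$ and integrate by parts in $x$. The result is $(A_\vp^{(2)}w,\vp)=-3(A_\vp^{(2)}\vp,w)$. With $w=a(D)\vp$, this gives \eqref{id2}.
\end{proof}

\section{Local solutions}\label{sec:loc}

We use the usual Friedrichs scheme. Throughout the section, $s\ge4$ is an integer and $\mu(t)=\|\vp_x(t)\|_{W^{1,\infty}}$.

\subsection{Existence and uniqueness}
Let $J_n$ be the orthogonal projection onto the frequencies $|\xi|\le n$. By Lemma \ref{structure}(i) and (ii),
\[
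\vp^n_t=ip(D)\vp^n+J_nN(\vp^n),\qquad\vp^n(0)=J_n\vp_0,
\]
is an ordinary differential equation in $J_nL^2$ with a locally Lipschitz right side. Parts (i) and (iii) give
\[
\frac{\mathrm d}{\mathrm dt}\big(\|\vp^n\|_2^2+\|\px^s\vp^n\|_2^2\big)\lesssim(1+\|\vp^n\|_{H^s})^{s+4}.
\]
So the $\vp^n$ are uniformly bounded in $H^s$ on an interval $[0,T]$ that depends only on a bound for $\|\vp_0\|_{H^s}$. By (iii), the $N(\vp^n)$ are then bounded in $H^1$. For $l\ge n$, the difference $v=\vp^n-\vp^l$ therefore satisfies
\[
v_t=ip(D)v+A_{\vp^n}v+(A_{\vp^n}-A_{\vp^l})\vp^l+O_{L^2}(1/n),\qquad\|v(0)\|_2=O(1/n).
\]
Parts (i) and (ii) and Gronwall's inequality give $\|v\|_2=O(1/n)$ on $[0,T]$. By interpolation, $\vp^n$ converges in $C([0,T];H^{s-1})$ to a solution $\vp\in L^\infty(0,T;H^s)$ of \eqref{front}. The same difference estimate, without the error terms, proves uniqueness.

\subsection{Energy estimates and continuity in time}
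Suppose that $w\in L^\infty(0,T;L^2)$ and $\Pc w\in L^1(0,T;L^2)$. Apply Lemma \ref{transport} with $f=ip(D)w+\Rc w+\Pc w$. Since $(ip(D)w,w)=0$, we obtain $w\in C([0,T];L^2)$ and
\begin{equation}\label{energy}
\|w(t)\|_2\le\|w(0)\|_2+\int_0^t\big(C\mu^2\|w\|_2+\|\Pc w\|_2\big)\diff\tau .
\end{equation}
This applies to $w=\px^s\vp$, because Lemma \ref{structure}(iii) gives
\begin{equation}\label{top}
\|\Pc\px^s\vp\|_2\lesssim\mu^2(1+\mu)^s\|\vp\|_{H^s}.
\end{equation}
Hence $\vp\in C([0,T];H^s)$.

\subsection{Persistence of the weight}
Let $\omega_n(x)=n\arctan(x/n)$, so that $|\omega_n'|\le1$ and $|\omega_n|\le|x|$. We have $\Pc(\omega_n\vp)=[\omega_n,ip(D)+A_\vp]\vp$. By \eqref{K0hat}, $ip(D)w=-\pi^{-1}K_0(|\cdot|)*w_x$, so Young's inequality gives $\|[\omega_n,ip(D)]\vp\|_2\lesssim\|\vp\|_{H^1}$. The other commutator is bounded by Lemma \ref{structure}(i). If $x\vp_0\in L^2$, then \eqref{energy} and Gronwall's inequality bound $\omega_n\vp$ in $L^\infty(0,T;L^2)$ uniformly in $n$. Letting $n\to\infty$ finishes the proof of the following theorem.

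\begin{theorem}[Local solutions]\label{local}
Let $s\ge4$ be an integer and $\vp_0\in H^s$. Then \eqref{front} has a unique maximal solution $\vp\in C([0,T^*);H^s)$, with $T^*>0$. If $T^*<\infty$, then $\|\vp(t)\|_{H^s}$ is unbounded on $[0,T^*)$. If $x\vp_0\in L^2$, then $x\vp\in L^\infty(0,T;L^2)$ for every $T<T^*$.
\end{theorem}

\section{Global solutions for small localized data}\label{sec:glo}

From now on $s\ge100$ is an integer. The profile $h$, the $Z$-norm and the pointwise norm $Y$ are defined by
\[
\hat h(t,\xi)=e^{-itp(\xi)}\hat\vp(t,\xi),\qquad\|f\|_Z=\|\jp\xi^{24}\hat f\|_\infty,\qquad Y(t)=\|\vp_x(t)\|_{W^{19,\infty}} .
\]
We also put $X(t)=\|\vp(t)\|_{H^s}+\|\partial_\xi\hat h(t)\|_2$.

\begin{theorem}\label{main}
There are constants $\ve,C>0$, depending only on $s$ and $\kappa$, with the following property. If $0<\ve_0\le\ve$ and
\begin{equation}\label{data}
\|\vp_0\|_{H^s}+\|\partial_\xi\hat\vp_0\|_2\le\ve_0,
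\end{equation}
then \eqref{front} has a unique solution $\vp\in C([0,\infty);H^s)$, and for all $t\ge0$,
\[
(1+t)^{-C\ve_0^2}X(t)+\|\vp(t)\|_Z+(1+t)^{1/2}Y(t)\le C\ve_0 .
\]
\end{theorem}

Take $s=130$ and decrease $\ve$ so that $C\ve^2\le10^{-4}$. Then
\[
(1+t)^{-10^{-4}}\|\vp(t)\|_{H^{130}}+(1+t)^{-0.01}\|\partial_\xi\hat h(t)\|_2+\big\|(|\xi|^{0.4}+|\xi|^{11})\hat\vp(t)\big\|_\infty\lesssim\ve_0,
\]
which is the conclusion of \cite[Theorem 5.1]{YZ}. The additional hypothesis made there on $(|\xi|^{0.4}+|\xi|^{11})\hat\vp_0$ is not needed.

Only the pointwise decay has to be assumed in the bootstrap.

\begin{proposition}[Bootstrap]\label{bootstrap}
There are constants $\ve_*\in(0,1]$ and $C_0$, depending only on $s$ and $\kappa$, with the following property. Let $\vp\in C([0,T];H^s)$ solve \eqref{front} with data satisfying \eqref{data}. Suppose that for some $\ve_1\le\ve_*$,
\begin{equation}\label{boot}
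Y(t)\le\ve_1(1+t)^{-1/2},\qquad0\le t\le T .
\end{equation}
Then, on the same interval,
\[
(1+t)^{-C_0\ve_1^2}X(t)+\|\vp(t)\|_Z+(1+t)^{1/2}Y(t)\le C_0\ve_0 .
\]
\end{proposition}

The proposition rests on three lemmas. Their constants do not depend on $T$, $\ve_0$ or $\ve_1$.

\begin{lemma}[Pointwise decay]\label{decay}
For every $t\in[0,T]$,
\[
(1+t)^{1/2}Y(t)\lesssim\|\vp(t)\|_Z+(1+t)^{-1/100}X(t).
\]
\end{lemma}

\begin{lemma}[Weighted energy estimate]\label{weighted}
If \eqref{data} and \eqref{boot} hold with $\ve_1\le1$, then $X(t)\lesssim\ve_0(1+t)^{C_1\ve_1^2}$ on $[0,T]$, for a constant $C_1$.
\end{lemma}

\begin{lemma}[$Z$-norm estimate]\label{Znorm}
If \eqref{boot} holds with $\ve_1\le1$, and $X(t)\lesssim\ve_0(1+t)^{1/100}$ on $[0,T]$, then $\|\vp(t)\|_Z\lesssim\ve_0$ on $[0,T]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{bootstrap}]
Choose $\ve_*\le1$ with $C_1\ve_*^2\le1/100$. Then apply Lemmas \ref{weighted}, \ref{Znorm} and \ref{decay}, in that order.
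\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Sobolev embedding, we may enlarge $C_0$ so that \eqref{data} implies $Y(0)\le C_0\ve_0$. Put $\ve=\ve_*/(2C_0)$ and $\ve_1=2C_0\ve_0$. Proposition \ref{bootstrap} improves \eqref{boot} by a factor of two. Since $Y$ is continuous, \eqref{boot} and the conclusion of the proposition hold on all of $[0,T^*)$. The bound on $X$ and Theorem \ref{local} then give $T^*=\infty$.
\end{proof}

\section{Dispersive estimate}\label{sec:dis}

A factor $p''$ in the amplitude makes the standard oscillatory integral bound uniform down to $\xi=0$.

\begin{lemma}[Linear dispersive estimate]\label{linear}
Uniformly in $t>0$, $\Lambda>0$ and $x\in\R$,
\[
\Big|\int_0^\Lambda e^{i(x\xi+tp(\xi))}p''(\xi)g(\xi)\diff\xi\Big|\lesssim t^{-1/2}\|g\|_{L^\infty(0,\Lambda)}+t^{-3/4}\|g'\|_{L^2(0,\Lambda)} .
\]
\end{lemma}

\begin{proof}
The function $v=x/t+p'$ is increasing on $[0,\Lambda]$, and $\mathrm dv=p''\diff\xi$. So the set where $|v|\le t^{-1/2}$ contributes at most $2t^{-1/2}\|g\|_\infty$. Its complement $J$ consists of at most two intervals, and $\int_Jp''v^{-2}\diff\xi\le2t^{1/2}$. The phase has derivative $tv$. Integrating by parts, we bound the contribution of $J$ by
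\[
4t^{-1/2}\|p''g\|_\infty+\frac1t\int_J\Big(\frac{|p'''g|}{|v|}+\frac{(p'')^2|g|}{v^2}+\frac{p''|g'|}{|v|}\Big)\diff\xi .
\]
Since $p''\in L^\infty$ and $p'''\in L^1$, the first two terms of the integrand have integral $O(t^{1/2}\|g\|_\infty)$. By the Cauchy--Schwarz inequality, the third has integral $O(t^{1/4}\|g'\|_2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
For $t\le1$, use Sobolev embedding. Let $t\ge1$, $1\le j\le20$ and $\Lambda=t^{1/100}$. Since $\vp$ is real,
\[
\px^j\vp(t,x)=2\operatorname{Re}\int_0^\infty e^{i(x\xi+tp(\xi))}(i\xi)^j\hat h(t,\xi)\diff\xi .
\]
By the Cauchy--Schwarz inequality, the region $\xi>\Lambda$ contributes $\lesssim\Lambda^{21-s}X\le t^{-79/100}X$. On $[0,\Lambda]$, write $\xi^j\hat h=p''g$ with $g=\frac13\xi^{j-1}\jp\xi^5\hat h$. Then $\|g\|_\infty\le\|\vp\|_Z$ and $\|g'\|_{L^2(0,\Lambda)}\lesssim\Lambda^{24}X$. By Lemma \ref{linear}, this region contributes $\lesssim t^{-1/2}\|\vp\|_Z+t^{-51/100}X$.
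\end{proof}

\section{Weighted energy estimate}\label{sec:we}

\subsection{The cubic correction}
Let $a$ be smooth, real and even. Recall that $\tilde a(\xi)=\xi a(\xi)$, and assume that
\[
\|a\|_*:=\|a\|_\infty+\|\tilde a'''\|_{W^{2,\infty}}<\infty .
\]
Proposition \ref{division} provides a real, even, symmetric symbol $m_{\tilde a}$ with $\Phi_{\tilde a}=m_{\tilde a}\Phi_p$. Define the real-valued function
\[
B_a=M_{m_{\tilde a}\Tb}(\vp_x,\vp_x,\vp_x).
\]
The next proposition is the precise form of \eqref{idea}. The correction loses derivatives. This is harmless, because it is not used in the $H^s$ estimate.

\begin{proposition}\label{correction}
Let $\vp\in C([0,T];H^s)$ solve \eqref{front}, with $Y\le1$. Then
\begin{align}
\|B_a\|_{H^1}&\lesssim\|a\|_*Y^2\|\vp\|_{H^s},\label{c1}\\
\|\Pc(a(D)\vp+B_a)\|_2&\lesssim\|a\|_*Y^4\|\vp\|_{H^s},\label{c2}\\
\Big|\frac{\mathrm d}{\mathrm dt}\big(2a(D)\vp+B_a,\vp\big)\Big|&\lesssim\|a\|_*Y^4\|\vp\|_{H^s}^2.\label{c3}
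\end{align}
\end{proposition}

\begin{proof}
Write $m=m_{\tilde a}\Tb$ and $N=N(\vp)$. By Proposition \ref{division}, $|\partial^\alpha m|\lesssim\|a\|_*\jp\eta^{15}$ for $|\alpha|\le2$. So Lemma \ref{trilinear} gives \eqref{c1}. Lemma \ref{structure}(iii) gives $\|N\|_{H^{21}}\lesssim Y^2\|\vp\|_{H^s}$. Hence $Q_a=3M_m(\vp_x,\vp_x,N_x)$ satisfies
\begin{equation}\label{Q}
\|Q_a\|_2\lesssim\|a\|_*Y^4\|\vp\|_{H^s}.
\end{equation}
The equation shows that $\vp\in C^1([0,T];H^{s-2})$, so we may differentiate $B_a$ in time. Using the symmetry of $m$, the relation $\Phi_pm=\Phi_{\tilde a}\Tb$ and \eqref{id1}, we find
\begin{equation}\label{Beq}
(\partial_t-ip(D))B_a=M_{-i\Phi_pm}(\vp_x,\vp_x,\vp_x)+Q_a=-[a(D),A^{(2)}_\vp]\vp+Q_a .
\end{equation}
Since $\Pc(a(D)\vp)=[a(D),A_\vp]\vp$, it follows that
\[
\Pc(a(D)\vp+B_a)=[a(D),A_\vp-A_\vp^{(2)}]\vp+Q_a-A_\vp B_a .
\]
Now \eqref{c2} follows from \eqref{quintic}, \eqref{Q}, \eqref{c1} and Lemma \ref{structure}(i).

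Finally, the skew-adjointness of $ip(D)$, together with \eqref{Beq} and \eqref{id2}, gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\big(2a(D)\vp+B_a,\vp\big)
&=4(N,a(D)\vp)+\big((\partial_t-ip(D))B_a,\vp\big)+(B_a,N)\\
&=4\big((A_\vp-A_\vp^{(2)})\vp,a(D)\vp\big)+(Q_a,\vp)+(B_a,N).
\end{align*}
The same bounds prove \eqref{c3}.
\end{proof}

\subsection{The weighted variable}

\begin{proof}[Proof of Lemma \ref{weighted}]
The function $a=p'=-\jp\xi^{-3}$ is even, and $\|p'\|_*<\infty$. Set
\[
w=x\vp+t\big(p'(D)\vp+B_{p'}\big).
\]
By Theorem \ref{local} and \eqref{c1}, $w\in L^\infty(0,T;L^2)$. Since $[x,ip(D)]=-p'(D)$, we have $\Pc(x\vp)=-p'(D)\vp+[x,A_\vp]\vp$. Therefore
\[
\Pc w=[x,A_\vp]\vp+B_{p'}+t\,\Pc\big(p'(D)\vp+B_{p'}\big).
\]
By \eqref{boot}, $tY^2\le1$. So Lemma \ref{structure}(i), \eqref{c1} and \eqref{c2} give $\|\Pc w\|_2\lesssim Y^2\|\vp\|_{H^s}$.

Let $E=\|\vp\|_2+\|\px^s\vp\|_2+\|w\|_2$. Apply \eqref{energy} to each of the three functions, using \eqref{top} for the second. We obtain
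\[
E(t)\le E(0)+C_1\ve_1^2\int_0^t\frac{E(\tau)}{1+\tau}\diff\tau,\qquad\text{and hence}\qquad E(t)\lesssim\ve_0(1+t)^{C_1\ve_1^2}.
\]
The Fourier transform of $x\vp+tp'(D)\vp=w-tB_{p'}$ is $ie^{itp}\partial_\xi\hat h$, and $\|tB_{p'}\|_2\lesssim\|\vp\|_{H^s}$ by \eqref{c1}. Thus $X\lesssim E$.
\end{proof}

\section{$Z$-norm estimate}\label{sec:Z}

On each dyadic time interval we compare $|\hat\vp|^2$ with its average over a short frequency interval. The weighted energy controls the difference, and \eqref{c3} controls the change of the average.

\begin{proof}[Proof of Lemma \ref{Znorm}]
The function $I(t,\xi)=|\hat\vp(t,\xi)|^2=|\hat h(t,\xi)|^2$ is even in $\xi$, and
\begin{equation}\label{tail}
I(t,\xi)\le2\int_{|\xi|}^\infty|\hat h(t,\sigma)|\,|\partial_\sigma\hat h(t,\sigma)|\diff\sigma\lesssim\jp\xi^{-s}X(t)^2 .
\end{equation}
This proves the lemma for $t\le1$. We also have $\|\partial_\xi I\|_2\le2\|\hat h\|_\infty\|\partial_\xi\hat h\|_2\lesssim X^2$, so that
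\begin{equation}\label{holder}
|I(t,\xi)-I(t,\xi')|\lesssim X(t)^2|\xi-\xi'|^{1/2}.
\end{equation}

Fix $\xi_0\in\R$ and times $1\le\tau\le t\le\min\{2\tau,T\}$. On $[\tau,t]$ we have $X^2\lesssim\ve_0^2\tau^{1/50}$ and $Y^2\le\tau^{-1}$. Let $\chi\ge0$ be a fixed smooth even function, supported in $[-1,1]$, with integral $1$. Put
\[
\rho=\tau^{-1/7},\qquad a(\xi)=\frac1{2\rho}\Big[\chi\Big(\frac{\xi-\xi_0}\rho\Big)+\chi\Big(\frac{\xi+\xi_0}\rho\Big)\Big].
\]
The norm $\|a\|_*$ involves at most five derivatives, so $\|a\|_*\lesssim\jp{\xi_0}\rho^{-6}=\jp{\xi_0}\tau^{6/7}$. By Plancherel's theorem, $(a(D)\vp,\vp)=2\pi\int aI\diff\xi$. Integrate \eqref{c3} over $[\tau,t]$, and use \eqref{c1} at the two endpoints. This gives
\[
\Big|\int_\R a(\xi)\big(I(t,\xi)-I(\tau,\xi)\big)\diff\xi\Big|\lesssim\|a\|_*\,\tau^{-1}\ve_0^2\tau^{1/50}\lesssim\ve_0^2\jp{\xi_0}\tau^{1/50-1/7}.
\]
By \eqref{holder} and the evenness of $I$, at either time $\int aI\diff\xi$ differs from the value of $I$ at $\xi_0$ by $O(\ve_0^2\tau^{1/50}\rho^{1/2})$. Combining this with the last display and with \eqref{tail}, we get
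\[
|I(t,\xi_0)-I(\tau,\xi_0)|\lesssim\ve_0^2\tau^{1/50}\min\big\{\jp{\xi_0}\tau^{-1/14},\ \jp{\xi_0}^{-s}\big\}.
\]
The minimum is at most the geometric mean $\tau^{-1/28}\jp{\xi_0}^{(1-s)/2}$. Since $s\ge100$ and $\frac1{28}-\frac1{50}>\frac1{100}$, we conclude that
\[
\jp{\xi_0}^{48}|I(t,\xi_0)-I(\tau,\xi_0)|\lesssim\ve_0^2\tau^{-1/100}.
\]
Sum these increments over $\tau=1,2,4,\dots$, starting from \eqref{tail} at time $1$. The result is $\jp\xi^{48}I(t,\xi)\lesssim\ve_0^2$ for all $t\le T$ and all $\xi$.
\end{proof}

\appendix

\section{Estimate of the symbol}

\begin{proposition}[Division by the resonance function]\label{division}
Let $f$ be smooth, real and odd, with $f'''\in W^{2,\infty}$. There is a smooth, real, even, symmetric function $m_f$ on $\R^3$ such that $\Phi_f=m_f\Phi_p$ and
\[
|\partial^\alpha m_f(\eta)|\lesssim\|f'''\|_{W^{2,\infty}}\jp\eta^{15},\qquad|\alpha|\le2 .
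\]
\end{proposition}

\begin{proof}
Let $\xi=\eta_1+\eta_2+\eta_3$ and $\lambda_j=\xi-\eta_j$. Define
\[
W_f(\eta)=\int_{[-\frac12,\frac12]^3}f'''(\theta_1\lambda_1+\theta_2\lambda_2+\theta_3\lambda_3)\diff\theta .
\]
This function is smooth, real, even and symmetric, and $|\partial^\alpha W_f|\lesssim\|f'''\|_{W^{2,\infty}}$ for $|\alpha|\le2$. At the vertex $(\frac12,\frac12,\frac12)$ of the cube, $\theta\cdot\lambda$ equals $\xi$. At the three adjacent vertices it equals $\eta_1,\eta_2,\eta_3$, and at the opposite vertices it takes the opposite values. Integrating once in each $\theta_j$ and using that $f$ is odd, we obtain
\[
\lambda_1\lambda_2\lambda_3W_f=2\Phi_f .
\]
It is therefore enough to prove that
\begin{equation}\label{lower}
W_p(\eta)\ge3\jp{2\eta}^{-5}.
\end{equation}
Indeed, $m_f=W_f/W_p$ then has the required properties, since two differentiations produce at most the power $W_p^{-3}$.

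By continuity, we may assume that all $\lambda_j\ne0$. Then $W_p=\int p'''(\sigma)\nu(\sigma)\diff\sigma$, where $\nu$ is the convolution of the uniform probability densities on the three intervals $[-|\lambda_j|/2,|\lambda_j|/2]$. The function $\nu$ is even, Lipschitz and supported in $|\sigma|\le2|\eta|$. It is also nonincreasing on $[0,\infty)$. To see this, note that if $g$ is even and nonincreasing on $[0,\infty)$, then for $c>0$ and almost every $\sigma>0$,
\[
\big(g*\mathbf 1_{[-c,c]}\big)'(\sigma)=g(\sigma+c)-g(|\sigma-c|)\le0 .
\]
Hence $-\sigma\nu'(\sigma)$ is nonnegative, and its integral is $\int\nu=1$. (These are elementary cases of the theorems of Wintner and Khinchin on unimodal laws; see \cite[Chapter 1]{DJ}.) One integration by parts now gives
\[
W_p=-\int_\R p''(\sigma)\nu'(\sigma)\diff\sigma=3\int_\R\jp\sigma^{-5}\big(-\sigma\nu'(\sigma)\big)\diff\sigma\ge3\jp{2\eta}^{-5},
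\]
which is \eqref{lower}.
\end{proof}

\end{document}
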